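# Sums and products in positive characteristic: beyond the exponent 13/10

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a finite subset of a field of characteristic $p$. We prove that $\max\{|A+A|,|AA|\}\gg|A|^{47/36}$ when $|A|\le p^{1/2}$, and we obtain the exponent $75/58-\varepsilon$ when $|A|\le p^{3/5}$. The best previous exponent was $49/38-\varepsilon$. For sums and ratios we obtain the exponent $25/19$.

## 1. Introduction

Let $F$ be a field of characteristic $p$, with $p=\infty$ in characteristic zero. Bourgain, Katz and Tao [BKT] proved the first sum–product estimate in $\mathbb F_p$. The table lists recent exponents $c$ in the bound $\max\{|A+A|,|AA|\}\ge |A|^{c-o(1)}$.

| Source | Exponent | Range |
|---|---|---|
| Roche-Newton, Rudnev, Shkredov [RRS] | $6/5$ | $\lvert A\rvert\le p^{5/8}$ |
| Shakan, Shkredov [ShSh] | $6/5+4/305\approx1.2131$ | $\lvert A\rvert\le p^{3/5}$ |
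| Mohammadi, Stevens [MS] | $5/4$ | $\lvert A\rvert\ll p^{1/2}$ |
| Lewko [Le] | $52/41\approx1.2683$ | $\lvert A\rvert\le p^{41/71}$ |
| Lewko [Le] | $49/38\approx1.2895$ | $\lvert A\rvert\le p^{1/3}$ |
| **Theorem 2** | $75/58\approx1.2931$ | $\lvert A\rvert\le p^{3/5}$ |
| **Theorem 1** | $47/36\approx1.3056$ | $\lvert A\rvert\le p^{1/2}$ |

Yao Zhi [Ya] also obtained the exponent $49/38$ for related problems, such as shifted products, when $|A|\le p^{1/2}$.

In the following theorems $A\subset F$ is finite, either sign may be chosen, and $A*A$ denotes either $AA$ or $A/A$.

**Theorem 1.** If $|A|\le p^{1/2}$, then $\max\{|A\pm A|,|A*A|\}\gg|A|^{47/36}$.

**Theorem 2.** If $|A|\le p^{3/5}$, then $\max\{|A\pm A|,|A*A|\}\gg_\varepsilon|A|^{75/58-\varepsilon}$ for every $\varepsilon>0$.

**Theorem 3.** If $|A|\le p^{1/2}$, then $\max\{|A\pm A|,|A/A|\}\gg|A|^{25/19}$.

Theorem 2 covers the whole range of [ShSh], and it improves both of Lewko's estimates in exponent and in range. Over $\mathbb R$, sum–product exponents slightly above $4/3$ are known [Cu, ZWZ]. They rest on Solymosi's ordering argument [So2], and we do not reach them.

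Our only geometric input is Lewko's incidence theorem. Miao and Xie [MX] independently proved a bound of the same order over $\mathbb F_p$.

**Theorem A** ([Le, Theorem 1]). Any $m$ points and $n$ lines in $F^2$ determine at most $3(mn)^{2/3}+m+n+2mn/p$ incidences.

**The method.** Sections 3 and 4 recast arguments of Elekes [El], Shakan [Sh] and Cushman [Cu], keeping track of the term $mn/p$. This gives Theorem 2.

The main new idea is in Section 6. Let $t$ be a popular ratio and $A_t=A\cap t^{-1}A$. The lines of slope $t$ through points of $A\times A$ are rich in $(A+A)\times(A+A)$, so Theorem A forces many of them to coincide. Earlier arguments [So1, RSS, Xu] bound the multiplicity of these lines. We instead extract structure from the coincidences. They produce many elements that are simultaneously popular differences of $A$, of $t^{-1}A$ and of $A_t$. This contradicts a bound on popular differences (Lemma 8), applied both to $A$ and to the fibre $A_t$.

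## 2. Dimension

To avoid repeated dyadic pigeonholing we use Hrushovski's coarse dimension [Hr, §2]; see also [BB, §2].

Suppose one of the theorems fails with exponent $1+\kappa$. After deleting $0$, we get sets $A_n\subset F_n^\times$ with $|A_n|\to\infty$ and
$$|A_n\pm A_n|,\ |A_n*A_n|\le|A_n|^{1+\kappa+o(1)}.$$
From now on $F$ and $A$ denote the ultraproducts along a nonprincipal ultrafilter $\mathcal U$. For an internal set $X=\prod X_n/\mathcal U$, put
$$\dim X=\lim_{\mathcal U}\frac{\log|X_n|}{\log|A_n|},\qquad\text{and let}\qquad \pi=\lim_{\mathcal U}\frac{\log p_n}{\log|A_n|}.$$
Thus $\pi\ge2$ for Theorems 1 and 3, and $\pi\ge5/3$ for Theorem 2.

We use a countable language containing the ring operations and a predicate for $A$. As in [Hr, BB], it is enlarged by internal predicates so that $\dim$ is continuous. The structure is $\aleph_1$-saturated. For finite tuples $x,w$, define
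$$h(x|w)=\inf\{\dim X:\ x\in X,\ X\text{ definable over }w\},\qquad h(x)=h(x|\emptyset).$$
We consider only tuples with $h(x)<\infty$. We use the following standard facts from [Hr, BB].

* The number $h(x|w)\ge0$ depends only on the type of $(x,w)$. It vanishes if $x$ is a rational function of $w$. Also $h(x|w,w')\le h(x|w)$.
* The chain rule holds: $h(x,y|w)=h(x|w)+h(y|x,w)$.
* Given $x,w,w'$, there is $x'$ such that $(x',w)$ has the same type as $(x,w)$ and $h(x'|w,w')=h(x|w)$.
* Some $a\in A$ has $h(a)=\dim A=1$.

So $h$ obeys the rules of Shannon entropy. We write $I(x;y)=h(x)+h(y)-h(x,y)\ge0$. In the third fact we always take $w'$ to be everything chosen so far, and we call $x'$ a *free copy of $x$ over $w$*.

Fix the type of one element $a\in A$ with $h(a)=1$, and call elements of this type *generic*. A *free generic* is a free copy of $a$ over $\emptyset$. If $a_0$ and $a$ are generic and $u_0$ is any tuple, then saturation and the third fact give $u$, free over $a$, such that $(a,u)$ has the type of $(a_0,u_0)$. We call this *attaching* the configuration to $a$.

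A *line* will always have finite nonzero slope, and is identified with its pair of coefficients.

**Lemma 4.** Let $(x,y)$ lie on a line $\ell$. Put $\xi=h(x|\ell,w)$ and let $D\ge h(x|w)+h(y|w)$. If $\xi>0$ and $D-\xi<\pi$, then
$$h(\ell|w)+3\xi\le2D .$$

*Proof.* Put $L=h(\ell|w)$. Apply Theorem A to $w$-definable sets of points and lines that contain $(x,y)$ and $\ell$ and have nearly minimal dimension. Their incidence set contains $(x,y,\ell)$, so
$$L+\xi\le\max\{\tfrac23(D+L),\ D,\ L,\ D+L-\pi\}.$$
The hypotheses exclude the last two terms. The first term gives the claim. So does the second, because $\xi=h(y|\ell,w)$ and hence $2\xi\le D$. ∎

## 3. Costs

The definitions in this section apply to both groups $(F,+)$ and $F^\times$. We write the group additively, and use subscripts $+$ and $\times$ when needed. In each group there is a fixed sign such that
$$h(a\pm b)\le1+\kappa\qquad\text{for all }a,b\in A.$$

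For generic $a$ and a group element $u$, define $J(a,u)=I(u;a+u)$ and the *cost*
$$C(a,u)=I(a;u)+I(a;a+u)+J(a,u)=2+2h(u)+2h(a+u)-3h(a,u).$$
Expanding the definitions gives
$$h(a+u)=1+J(a,u)-I(a;u),\qquad h(u)-I(a;u)-2J(a,u)=1-C(a,u).\tag{1}$$

A *pair* means two generic elements $a,b$, not necessarily independent. With $d=b-a$, its *parameters* are
$$i=1-h(a|d)\ge0,\qquad j=2-h(a,b)\ge0.$$
Then $h(d)=1+i-j$ and $J(a,d)=i$. The cost of the pair is
$$C(a,d)=2i+j=4-h(d)-3h(a|d).$$

Let $\delta$ be the infimum of all costs $C(a,u)$, and let $\gamma$ be the infimum of the costs of pairs. Thus $\delta\le\gamma$, and every pair satisfies
$$h(d)+3h(a|d)\le4-\gamma.\tag{2}$$
Here $\gamma$ plays the role of the third energy, and $\delta$ that of Bloom's control [Bl].

**Lemma 5.** In each group some pair has $i+j\le\kappa$. In particular, $\gamma\le2\kappa$.

*Proof.* Take free generics $a,c$, and a free copy $(a',c')$ of $(a,c)$ over $a\pm c$. With $d=a'-a=\mp(c'-c)$,
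$$3-\kappa\le h(a,c,a',c')\le h(d)+h(a|d)+h(c|d).$$
For any pair $(a,b)$ with difference $d$ we have $h(d)+2h(a|d)=3-i-j$. So one of $(a,a')$ and $(c,c')$ works. ∎

The next lemma is Elekes's argument [El], in the form underlying Shakan's decomposition [Sh].

**Lemma 6.** For generic $a,a_0$ and any $u\in F$, $v\in F^\times$,
$$C_+(a,u)+C_\times(a_0,v)\ge1\qquad\text{or}\qquad J_+(a,u)+J_\times(a_0,v)\ge\pi-1 .$$

*Proof.* By attaching, assume $a_0=a$ and $h(a,u,v)=h(a,u)+h(a,v)-1$. Suppose both inequalities fail.

The point $(a+u,av)$ lies on the line $\ell:Y=v(X-u)$, which determines $(u,v)$. Put $D=h(a+u)+h(av)$. We have
$$\xi=h(a|u,v)\ge1-I(a;u)-I(a;v)>0,$$
and (1) gives $D-\xi\le1+J_++J_\times<\pi$. Lemma 4 now yields
$$2D\ge h(\ell)+3\xi=3h(a,u,v)-2h(u,v)\ge2D+1-C_+-C_\times>2D,$$
a contradiction. ∎

## 4. A small sumset forces a small cost

The proof of the next lemma follows Cushman's argument [Cu], which builds on [SS, RS]. We keep $\gamma$ and $\delta$ separate, and we also bound $J$.

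**Lemma 7.** In each group, for every $\varepsilon>0$ there is $(a,u)$ with
$$C(a,u)\le\frac{29\kappa-12\gamma}5+\varepsilon,\qquad J(a,u)\le\frac{19\kappa-7\gamma}5+\varepsilon .$$

*Proof.* Put
$$\delta^*=\frac{29\kappa-12\gamma}5+\varepsilon,\qquad \Theta=2\gamma+\delta^*-4\kappa=\frac{9\kappa-2\gamma}5+\varepsilon.$$
By Lemma 5, $\Theta>\kappa$. If the lemma is false, then
$$C(a,u)\ge\delta^*\quad\text{whenever}\quad J(a,u)\le2\kappa-\gamma+\Theta.\tag{3}$$
Let $m$ be the infimum of $i+2j$ over all pairs.

Consider any pair $(a,b)$ with $i+j\le\Theta$. Take a free generic $c$, and put $s=a\pm c$, $s'=b\pm c$ and $d=s-s'=a-b$.

A free copy of $(a,b,c)$ over $(s,s')$ has the form $(a+e,b+e,c\mp e)$. Averaging three instances of (2) gives
$$2(3-j)-h(s,s')=h(a,b,c,e)\le h(e)+h(a|e)+h(b|e)+h(c|e)\le4-\gamma.$$
Hence $h(s,s')\ge2+\gamma-2j$.

Now take a free copy $(x,y)$ of $(a,c)$ over $s$, and then a free copy $(x',y')$ of $(b,c)$ over $s'$. Then
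$$h(x,y,x',y')\ge h(s,s')+2(1-\kappa)\ge4+\gamma-2j-2\kappa.$$
Put $f=x-x'$ and $z=f\mp y'=d\mp y$. Let $(i_1,j_1)$ be the parameters of $(x,x')$, and write
$$q=i-j,\quad q_1=i_1-j_1,\quad P=h(y',f)-2,\quad Q=h(y,d)-2,\quad Z=h(z)-1 .$$
Since $h(x,y,x',y')\le h(y',f)+h(y|z)+h(x|f)$, we get
$$\gamma-2j-2\kappa\le P+Q-Z-i_1.\tag{4}$$

Subadditivity gives $P\le q_1$ and $Q\le q$. Together with (4), this shows that both
$$J(y',\mp f)=q_1+Z-P\qquad\text{and}\qquad J(y,\mp d)=q+Z-Q$$
are at most $2\kappa-\gamma+i+j$. So (3) applies to both, and gives
$$3P\le2q_1+2Z-\delta^*,\qquad 3Q\le2q+2Z-\delta^*.$$

Add this bound for $P$ to the average of our two bounds for $Q$. Then do the same with $P$ and $Q$ exchanged. The result is
$$P+Q-Z\le\min\{\tfrac23q_1+\tfrac56q,\ \tfrac56q_1+\tfrac23q\}-\tfrac12\delta^*.$$
Substitute this into (4) and use $i_1+5j_1\ge i_1+2j_1\ge m$. We obtain
$$3\Theta+2m\le5i+7j,\qquad 3\Theta+m\le4(i+2j).\tag{5}$$

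If $m<\Theta$, we may let $i+2j\to m$ in the second inequality, which gives $\Theta\le m$. So $m\ge\Theta$. Applying the first inequality to the pair from Lemma 5 now gives
$$5\Theta\le9(i+j)-2(2i+j)\le9\kappa-2\gamma,$$
contrary to the definition of $\Theta$. ∎

**Proof of Theorem 2.** Suppose $\kappa<17/58$ and $\pi\ge5/3$. Pairs satisfy $J\le C/2$, so Lemma 6 gives $\gamma_++\gamma_\times\ge1$. Hence $\gamma:=\max\{\gamma_+,\gamma_\times\}\ge1/2$.

Apply Lemma 7 in a group attaining this maximum. In the other group take a pair of cost at most $\gamma+\varepsilon$. For small $\varepsilon$,
$$C_++C_\times\le\frac{29\kappa-7\gamma}5+2\varepsilon<1,$$
$$J_++J_\times\le\frac{19\kappa}5-\frac{9\gamma}{10}+2\varepsilon\le\frac{77}{116}+2\varepsilon<\frac23 .$$
This contradicts Lemma 6. ∎

**From now on, $\pi\ge2$ and $\kappa<1/3$.** Since $J\le C$, Lemmas 6 and 7 give
$$\delta_++\delta_\times\ge1,\qquad\text{and in each group}\quad 12\gamma+5\delta\le29\kappa,\quad\delta\le\tfrac{29}{17}\kappa .\tag{6}$$
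In particular $\delta\ge1-\frac{29}{17}\kappa$ in each group. It follows that
$$\gamma_++\gamma_\times\le\frac{58\kappa-5}{12},\qquad \max\{\gamma_+,\gamma_\times\}\le\frac{638\kappa-85}{204}.\tag{7}$$

## 5. Popular differences of a fibre

We return to field notation, and put
$$\alpha=2\kappa+\gamma_+-1,\qquad \tau=2-3\kappa-2\gamma_+ .$$

The next lemma bounds the number of popular differences of a subset of $A$ depending on a parameter $w$. Its proof uses the incidence theorem twice on one family of lines, as in [So1, RSS, Xu].

**Lemma 8.** Let $a,a'$ be generic, let $e=a'-a$, and let $w$ be a tuple. Suppose that
$$h(a|w)=h(a'|w)=1-\theta,\qquad h(a|e,w)=1-\theta-\zeta,\qquad\theta+\zeta\le\tfrac13 .$$
Then
$$h(e|w)-3\zeta\le\max\{\theta+\alpha,\ 2\theta+3\zeta-\tau\}.$$

*Proof.* Note that $\theta,\zeta\ge0$. Write $\eta=h(e|w)$ and $r=\eta-3\zeta$.

Attach to $a$ a multiplicative pair $(a,b)$ with parameters satisfying $i+j\le\kappa$, using Lemma 5. Put $\lambda=b/a$, so that $h(\lambda)=1+i-j$.

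Next attach to $b$ an additive pair $(b,b')$ with parameters $(i_0,j_0)$, whose cost $C=2i_0+j_0<2/3$ is arbitrarily close to $\gamma_+$. Put $v=-b'$ if $j_0\le i_0$, and $v=b'-b$ otherwise. In both cases
$$C_+(b,v)=C,\qquad h(v)\le1,\qquad I:=I(b;v)\le J:=J_+(b,v)=i_0<\tfrac13 .$$

By freeness,
$$h(a,e,\lambda,v|w)=(\eta+1-\theta-\zeta)+(1-j)+(h(v)-I).$$
Define $\omega\ge0$ by $h(\lambda,e,v|w)=h(\lambda)+\eta+h(v)-\omega$. Then
$$k:=h(a|\lambda,e,v,w)=1-\theta-\zeta-i-I+\omega>0.$$
Let $\ell$ be the line of slope $\lambda$ through $(e,v)$, and put $\sigma=h(e|\ell,w)$. Then
$$L:=h(\ell|w)=1+i-j+\eta+h(v)-\omega-\sigma .$$

*First application.* The line $\ell$ contains $(a',b+v)$, and $h(a'|\ell,w)\ge k$. By (1) we may take $D=2-\theta+J-I$ for this point. We have
$$D-k+\omega=1+\zeta+i+J<2.\tag{8}$$
So Lemma 4 gives $L+3k\le2D$. By the second identity in (1), this reads
$$\sigma\ge r-\theta-(2i+j)+1-C+2\omega.\tag{9}$$
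If $\sigma=0$, it follows that $r\le\theta+2\kappa+C-1$.

*Second application.* Suppose $\sigma>0$. The line $\ell$ is determined by $\lambda$ and the point $(a',b+v)$, so $L+k\le h(\lambda)+D$. By (8), this gives $\eta+h(v)-\sigma<2$.

Hence Lemma 4 applies to the point $(e,v)$, and gives $L+3\sigma\le2\eta+2h(v)$. As $h(v)\le1$,
$$2\sigma\le r+3\zeta-i+j+\omega .$$
Combining this with (9), we obtain
$$r\le2\theta+3\zeta+3(i+j)+2C-2\le2\theta+3\zeta+3\kappa+2C-2.$$
Letting $C\to\gamma_+$ completes the proof. ∎

## 6. Proof of Theorem 1

Let $\kappa=11/36$ and write $\gamma=\gamma_+$. By (7), there is a multiplicative pair $(a,b)$ whose cost $g$ satisfies
$$g<0.539,\qquad\gamma<0.539,\qquad g+\gamma<1.0602.\tag{10}$$
Put $t=b/a$ and $\theta=1-h(a|t)$. Then $\theta\le g/2$ and $h(t)=1-g+3\theta$. Also put
$$\nu=2-g-4\kappa .$$
By (10), $\nu>0.238$ and $\alpha<0.151$.

### Step 1. Many lines coincide

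Take free generics $x,y$, and let $\ell$ be the line of slope $t$ through $(\pm x,\pm y)$. With $\sigma=h(x|\ell)$ we have $h(\ell)=h(t)+2-\sigma$.

The line contains the point $(s,b\pm y)$, where $s=a\pm x$. Since $h(s|\ell)\ge h(s|t,x,y)=1-\theta$, we can write
$$h(s|\ell)=1-\theta+\zeta_0,\qquad\zeta_0\ge0.$$
As $1-\theta>2\kappa$, Lemma 4 applies with $D=2+2\kappa$. It gives
$$\sigma-3\zeta_0\ge\nu.\tag{11}$$

### Step 2. Coincidences give popular differences

Let $(a',b',x',y')$ be a free copy of $(a,b,x,y)$ over $(\ell,s)$. Then $b'=ta'$ and $h(a'|t)=1-\theta$. Moreover,
$$e:=a'-a=\mp(x'-x),\qquad te=b'-b=\mp(y'-y).$$
Since $h(a,b,x,y|\ell,s)=\sigma-\zeta_0$, we have
$$h(t,a,x,y,e)=h(t)+3-\theta+\sigma-\zeta_0.\tag{12}$$

Define $\zeta\ge0$ and $r$ by
$$h(a|t,e)=1-\theta-\zeta,\qquad r=h(e|t)-3\zeta .$$
Also define
$$\beta_1=1-\max\{h(a|e),h(x|e)\},\qquad\beta_2=1-\max\{h(b|te),h(y|te)\},\qquad\beta=\beta_1+\beta_2 .$$
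We claim that
$$\nu+\beta\le r\le g.\tag{13}$$

For the lower bound, note first that
$$h(t,x,y,e)\le h(t)+2+h(x'|\ell)=h(t)+2+\sigma.$$
So (12) gives $h(a|t,e)\ge h(a|t,x,y,e)\ge1-\theta-\zeta_0$, that is, $\zeta\le\zeta_0$. Next, the left side of (12) is at most
$$h(t)+h(e|t)+(1-\theta-\zeta)+(1-\beta_1)+(1-\beta_2).$$
Therefore $r\ge\sigma-\zeta_0-2\zeta+\beta\ge\nu+\beta$, by (11).

For the upper bound, observe that $(a,b')$ lies on the line $Y=t(X+e)$. If $h(a|t,e)>0$, Lemma 4 with $D=2$ gives
$$h(t,e)+3h(a|t,e)\le4.$$
This also holds if $h(a|t,e)=0$, because $h(t,e)\le h(a,b,a')\le3$. The left side equals $4-g+r$, so (13) is proved.

In particular $h(e|t)>0$, so $e\ne0$. Also $\beta\le g-\nu<1/3$.

### Step 3. Lemma 8 applied to $A$

Write $h_1=h(e)$ and $h_2=h(te)$. Since $(e,te)$ determines $t$,
$$h_1+h_2\ge h(t)+h(e|t)=1-g+r+3\theta+3\zeta.\tag{14}$$
We also have $h(e|a,t)=h(te|b,t)=r+2\zeta$. Using $h(e)=h(e|a)+1-h(a|e)$ and its analogue for $te$, we obtain
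$$h_m\ge r+2\zeta+\beta_m\qquad(m=1,2).\tag{15}$$

Apply Lemma 8, with $w$ empty, to the pair attaining the maximum in the definition of $\beta_m$. This gives
$$h_m-3\beta_m\le\max\{\alpha,\ 3\beta_m-\tau\}.$$
For the index with the smaller $\beta_m$, (15) and (13) show that the left side is at least $r-\beta\ge\nu>\alpha$. So $3\beta_m-\tau>\alpha$ for that index, and hence for both. Therefore
$$h_1+h_2\le6\beta-2\tau.$$

Compare this with (14) and with (15), and use $\beta\le r-\nu$. We get
$$3\theta+3\zeta\le5r-K,\qquad 4\zeta\le3r-5\nu-2\tau,\tag{16}$$
where, by (10),
$$K=6\nu+2\tau+1-g=17-3g-4(g+\gamma)-30\kappa>1.97 .$$

### Step 4. Lemma 8 applied to the fibre over $t$

Since $r\le g<0.539$, the first inequality in (16) gives $\theta+\zeta<1/4$. It also gives
$$r-\theta\ge\frac{K-2\theta}5>0.29>\alpha.$$
So Lemma 8 applies to $(a,a')$ with $w=t$, and its first alternative is excluded. Together with (16), this yields
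$$r+\tau\le2\theta+3\zeta=\tfrac23(3\theta+3\zeta)+\zeta\le\tfrac23(5r-K)+\tfrac14(3r-5\nu-2\tau).$$
Multiplying by $12$ and using (13), we get
$$8K+15\nu+18\tau\le37r\le37g.$$

The left side equals $202-71g-68\gamma-354\kappa$. By (10), therefore,
$$202\le40g+68(g+\gamma)+354\kappa<21.56+72.10+108.17=201.83 .$$
This contradiction proves Theorem 1. ∎

## 7. Proof of Theorem 3

When $A/A$ is small, we can run Steps 1 and 2 with three independent elements in place of $a$. Let $\kappa=6/19$ and $\gamma=\gamma_+$.

Take free generics $a_1,a_2,a_3$, and put $\mathbf a=(a_1,a_2,a_3)$, $d_1=a_1/a_3$ and $d_2=a_2/a_3$. Write $h(d_1,d_2)=2+\eta$, so that $\eta\le2\kappa$.

**An upper bound for $\eta$.** This is the argument of Schoen and Shkredov [SS]. Let $(u_1,u_2)$ be a free copy of $(a_1,a_2)$ over $a_1/a_2$, and put $z=u_1/d_1=u_2/d_2$. Then
$$3+\eta-\kappa\le h(u_1,u_2,d_1,d_2)\le h(u_1,d_1)+h(u_2,d_2)-h(z).$$
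For $m=1,2$ we have $C_\times(u_m,d_m^{-1})\ge\delta_\times$, $h(d_m)\le1+\kappa$ and $h(u_m,d_m)\le2+\kappa$. Together these give
$$4h(u_m,d_m)\le6+3\kappa+2h(z)-\delta_\times.$$
Hence $2\eta+\delta_\times\le5\kappa$. By (6),
$$\eta+\gamma\le\frac{5\kappa-1+\delta_+}2+\frac{29\kappa-5\delta_+}{12}\le\frac{86}{17}\kappa-\frac12.\tag{17}$$

**A lower bound for $\eta$.** A free copy of $\mathbf a$ over $(d_1,d_2)$ has the form $\mathbf b=t\mathbf a$. It satisfies $h(\mathbf a,t)=4-\eta$ and $h(t|\mathbf a)=h(t|\mathbf b)=1-\eta$.

Let $k=\max_m h(a_m|t)$. From $h(t)+3k\ge4-\eta$ and $h(t)+k\le2$ we get $k\ge1-\kappa>2\kappa$.

Choose $x,y,\ell$ as in Step 1, and put $s_m=a_m\pm x$. The largest of the numbers $h(s_m|\ell)$ is at least $k$. Applying Lemma 4 to the corresponding point $(s_m,b_m\pm y)$ gives
$$h(\ell,s_1,s_2,s_3)\le h(\ell)+3\max_m h(s_m|\ell)\le4+4\kappa .$$

Take a free copy of $(\mathbf a,\mathbf b,x,y)$ over $(\ell,s_1,s_2,s_3)$. It shifts each $a_m$ by the same element $e$, each $b_m$ by $te$, and $x,y$ by $\mp e,\mp te$. Put
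$$\beta_1=1-\max_{u\in\{a_1,a_2,a_3,x\}}h(u|e),\qquad\beta_2=1-\max_{u\in\{b_1,b_2,b_3,y\}}h(u|te).$$
Assume $\beta_1\le\beta_2$. The other case is identical, with $(\mathbf b,y,te)$ in place of $(\mathbf a,x,e)$. Then
$$2(6-\eta)-(4+4\kappa)\le h(\mathbf a,t,x,y,e)\le h(e)+4(1-\beta_1)+(1-\eta)+(1-\beta_2).$$
With $\nu=2-\eta-4\kappa>0$ and $r=h(e)-3\beta_1$, this gives
$$\nu\le r-2\beta_1.$$

By (2), $r\le1-\gamma$. Since $\gamma\ge\delta_+\ge1-2\kappa>1/3$, it follows that $\beta_1<1/3$. Lemma 8 with $w$ empty now gives $r\le\alpha$ or $r\le3\beta_1-\tau$.

In the first case $\nu\le\alpha$. In the second case
$$\nu\le\frac{r-2\tau}3\le\frac{1-\gamma-2\tau}3=\alpha.$$
So $\nu\le\alpha$ in both cases, which says that $\eta+\gamma+6\kappa\ge3$.

Together with (17), this forces $\kappa\ge119/376>6/19$, a contradiction. ∎
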